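\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\tF}{\tilde F}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of rapid mixing for Gibbs measures\\ on Riemannian manifolds}
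\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Capel, Castrill\'on L\'opez, Iblisdir, Lucia, P\'aez Velasco and P\'erez Garc\'ia on the rapid mixing of low-temperature Langevin dynamics on compact manifolds. All saddle points are handled at once, by one integration by parts against the vector field $\phi(\nabla^2F)\nabla F$, where $F$ is the potential and $\phi$ is a piecewise linear function. No local coordinates or cutoff functions are used. The constants improve, and several hypotheses turn out to be unnecessary: the quotient manifold need not be a symmetric space, the saddle points need not be isolated, and no bounds are needed on the Riemann tensor, the injectivity and convexity radii, or the curvature of the fibers.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

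Let $F$ be a smooth function on a compact connected Riemannian manifold $(M,g)$ without boundary, and let $\beta>0$. The Gibbs measure and the generator of the Langevin dynamics are
\[
d\nu=\frac1Z e^{-\beta F}\,d\mathrm{Vol}_g,
\qquad
\operatorname{L}f=\frac1\beta\Delta f-\langle\nabla F,\nabla f\rangle .
\]
The diffusion generated by $\operatorname{L}$ converges to $\nu$, and its usefulness as a sampler depends on the rate. For large $\beta$, a spurious local minimum makes the rate exponentially small. In the absence of such minima, the difficulty is to show that saddle points do not slow the process down much, with bounds that are polynomial in $\beta$ and in the dimension.

Li and Erdogdu \cite{LE} obtained such bounds on products of spheres, in the form of a log-Sobolev inequality; see \cite{LS} for a related argument in $\mathbb R^n$. Capel, Castrill\'on L\'opez, Iblisdir, Lucia, P\'aez Velasco and P\'erez Garc\'ia \cite{CCILPP} then treated potentials that are invariant under a compact group $G$ and have a unique minimum on $M/G$. The core of their proof is a Poincar\'e inequality on $M/G$. Following \cite{LE}, they use the Lyapunov function $e^{\beta F/2}$ away from the saddle points, build another one in normal coordinates around each saddle point, and join them with a cutoff. The local construction rests on estimates for the full Taylor series of the metric \cite[Appendix D]{CCILPP}, and for this reason $M/G$ is assumed to be a symmetric space. The authors expect that this assumption can be removed.\footnote{We refer throughout to the revised version of \cite{CCILPP}, in which that assumption was added.} We know of no other proof of their theorem.

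Here the Lyapunov functions are replaced by one vector field. For any vector field $Y$, an integration by parts gives
\begin{equation}
\label{eq:idea}
\frac1\beta\int|\nabla f|^2\,d\nu\ \ge\ \int\big(\beta\langle\nabla F-Y,Y\rangle-\dv Y\big)f^2\,d\nu ,
\end{equation}
and we would like the weight on the right to be positive away from the minimum. The Lyapunov function $e^{\beta F/2}$ corresponds to $Y=\frac12\nabla F$, whose weight at a critical point is $-\frac12\Delta F$. This fails at a saddle point where the positive eigenvalues of the Hessian outweigh the negative ones. We take instead
\[
Y=\phi(\nabla^2F)\,\nabla F ,
\]
where $\phi$ equals $\frac12$ on sufficiently negative numbers and is a small positive constant on positive ones. The weight at a critical point becomes $-\sum_i\mu_i\phi(\mu_i)$, a sum over the Hessian eigenvalues in which the negative ones dominate. This field need not be a gradient, and \eqref{eq:idea} does not require it to be. It is defined on the whole manifold, so nothing has to be glued, and no curvature term appears in its divergence.

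Several ingredients are known. Inequality \eqref{eq:idea} is the vector field method for Hardy inequalities \cite{Mit,DD}, and we combine it with a local Poincar\'e inequality as in Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}. The idea of damping the positive Hessian eigenvalues at a saddle point comes from Menz and Schlichting \cite[Section 3]{MS}, who perturb the potential near each saddle point, at a cost exponential in the dimension; see also \cite{Son}. What we add is to damp them through a function of the Hessian, leaving the measure unchanged. The later steps, lifting to $M$ and upgrading to a log-Sobolev inequality, follow the plan of \cite{CCILPP}.

\subsection{Main results}

We work under the following four assumptions. Each is implied by the hypotheses of \cite[Theorem 5.1]{CCILPP}.

\begin{assumption}[Symmetry]
\label{as:sym}
A compact connected Lie group $G$ acts freely, smoothly and isometrically on $M$, and all its orbits have the same volume. The function $F$ is $G$-invariant and $\min F=0$.
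\end{assumption}

The quotient $B:=M/G$, of dimension $d\ge1$, carries a metric $h$ that makes the projection $\pi\colon M\to B$ a Riemannian submersion, and $F=\tF\circ\pi$ for a smooth function $\tF$. Objects associated with $(B,h,\tF)$ carry a tilde. We write $\diam(G)$ for the supremum of the intrinsic diameters of the fibers of $\pi$, and $\diam^*:=\max\{\diam,1\}$.

\begin{assumption}[Curvature and regularity]
\label{as:reg}
There are $R_M,R_B\ge0$ and $A_2,A_3\ge1$ such that $\Ric_g\ge-R_M\,g$ and $\Ric_h\ge-R_B\,h$, the operator norms of $\nabla^2F$ and $\nabla^2\tF$ are at most $A_2$, and $\nabla^2\tF$ is $A_3$-Lipschitz. The last condition means that
\[
\big\|P_v^{-1}\,\nabla^2\tF(\exp_xv)\,P_v-\nabla^2\tF(x)\big\|\le A_3|v|,\qquad x\in B,\ v\in T_xB,
\]
where $P_v$ is parallel transport along $t\mapsto\exp_x(tv)$.
\end{assumption}

\begin{assumption}[Unique minimum and escape directions]
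\label{as:crit}
The function $\tF$ has a unique minimizer $x^*$. There is $\lambda_*\in(0,1]$ such that $\lambda_{\min}(\nabla^2\tF(x^*))\ge\lambda_*$, and $\lambda_{\min}(\nabla^2\tF(y))\le-\lambda_*$ at every other critical point $y$.
\end{assumption}

\begin{assumption}[No barren plateaus]
\label{as:grad}
There is $C_{\tF}\in(0,1]$ such that $|\nabla\tF(x)|\ge C_{\tF}\dist(x,\tilde{\mathcal C})$ for all $x\in B$, where $\tilde{\mathcal C}$ is the set of critical points of $\tF$.
\end{assumption}

\begin{theorem}[Rapid mixing, informal version]
\label{thm:informal}
Under Assumptions \ref{as:sym}--\ref{as:grad}, let
\begin{equation}
\label{eq:beta}
\beta\ \ge\ \max\Big\{\frac{2^{12}\,d^3A_2A_3^2}{C_{\tF}^2\,\lambda_*^4},\ \frac{4R_B}{\lambda_*}\Big\}.
\end{equation}
Then $\nu$ and $\tnu$ satisfy log-Sobolev inequalities whose inverse constants are polynomial in $\beta$, $A_2$, $1/\lambda_*$, $R_M$, $R_B$ and the diameters of $M$, $B$ and $G$. The Langevin diffusions on $M$ and $B$, started from the uniform distributions, converge in total variation at the corresponding exponential rates.
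\end{theorem}

The formal statement is Theorem \ref{thm:main}, and Remark \ref{rem:compare} checks that it contains the main theorem of \cite{CCILPP}, constants included. That paper also has a second, independent result, on the concentration of $\nu$ near the minima of $F$. We reprove it in a few lines as Theorem \ref{thm:conc}.

\subsection{Structure of the text}

\begin{itemize}
\item Section \ref{sec:PI} proves a Poincar\'e inequality on $B$. It contains the new argument, and replaces Section 2 and Appendices C and D of \cite{CCILPP}.
\item Section \ref{sec:lift} lifts the inequality to $M$ by averaging over $G$.
\item Section \ref{sec:LSI} upgrades it to a log-Sobolev inequality in the standard way.
\item Section \ref{sec:main} states and proves the formal version of Theorem \ref{thm:informal}.
\item Section \ref{sec:conc} proves the concentration estimate.
\end{itemize}
No result of \cite{CCILPP} or \cite{LE} is used in the proofs.

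\section{Poincar\'e inequality on the quotient}
\label{sec:PI}

\begin{definition}
Let $\E(f):=\frac1\beta\int|\nabla f|^2\,d\nu$. The measure $\nu$ satisfies $\mathrm{PI}(\kappa)$ if $\kappa\Var_\nu(f)\le\E(f)$ for every $C^1$ function $f$. For $\tnu$ the definition is the same, with $\tilde\E$ in place of $\E$.
\end{definition}

\begin{theorem}[Poincar\'e inequality on $B$]
\label{thm:PI}
Under Assumptions \ref{as:sym}--\ref{as:grad} and condition \eqref{eq:beta}, the measure $\tnu$ satisfies $\mathrm{PI}(\lambda_*/16)$.
\end{theorem}

The group plays no role in this section, and its hypotheses are in force throughout. We regard $H:=\nabla^2\tF$ as a field of symmetric endomorphisms of $TB$, and set
\[
r:=\frac{\lambda_*}{2A_3},\qquad \eta:=\frac{C_{\tF}\lambda_*r}{8}=\frac{C_{\tF}\lambda_*^2}{16A_3}.
\]
Let $\mathcal B$ be the open ball of radius $r$ about $x^*$. The two regions that matter are
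\[
\Omega:=\Big\{x\in\mathcal B:\tF(x)<\frac{\lambda_*r^2}{8}\Big\},
\qquad
N:=\Big\{x\in B:\lambda_{\min}(H(x))\le-\frac{\lambda_*}2\Big\}.
\]

\subsection{The well around the minimum}

\begin{lemma}
\label{lem:well}
The set $\Omega$ is a connected domain with smooth boundary, $\nabla\tF$ is a nonzero outward normal on $\partial\Omega$, and $H\ge\lambda_*/2$ on $\overline\Omega$. Moreover, $|\nabla\tF|\ge\eta$ outside $\Omega\cup N$.
\end{lemma}

\begin{proof}
The function $\lambda_{\min}(H)$ is $A_3$-Lipschitz. Hence $H\ge\lambda_*/2$ on $\overline{\mathcal B}$, and every point within distance $r$ of a critical point $y\ne x^*$ lies in $N$. Let $x\in\overline{\mathcal B}$. Along a minimizing unit-speed geodesic from $x^*$ to $x$, the function $\tF$ starts with value and derivative zero, and has second derivative at least $\lambda_*/2$. So it increases along the geodesic, and
\begin{equation}
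\label{eq:growth}
\frac{\lambda_*}{4}\dist(x,x^*)^2\ \le\ \tF(x)\ \le\ r\,|\nabla\tF(x)| .
\end{equation}
The monotonicity shows that $\Omega$ is connected. The first inequality gives $\overline\Omega\subset\mathcal B$, so $\tF=\lambda_*r^2/8$ on $\partial\Omega$, and the second gives $\nabla\tF\ne0$ there.

Finally, suppose that $|\nabla\tF(x)|<\eta$. By Assumption \ref{as:grad}, there is a critical point $y$ with $\dist(x,y)<\eta/C_{\tF}<r$. If $y\ne x^*$, then $x\in N$. If $y=x^*$, then \eqref{eq:growth} gives $\tF(x)<r\eta\le\lambda_*r^2/8$, so $x\in\Omega$.
\end{proof}

The next lemma is a case of the Lichnerowicz estimate for domains with convex boundary (see \cite{KM}). We include the classical proof by the maximum principle, in the manner of \cite{LY}.

\begin{lemma}[Local Poincar\'e inequality]
\label{lem:local}
If $f\in C^1(B)$ and $\int_\Omega f\,d\tnu=0$, then $\frac{\lambda_*}4\int_\Omega f^2\,d\tnu\le\tilde\E(f)$.
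\end{lemma}

\begin{proof}
By the variational characterization of eigenvalues, it suffices to show that the first nonzero Neumann eigenvalue $\sigma$ of $-\tilde{\operatorname{L}}$ on $\Omega$ is at least $\lambda_*/4$. Let $u\in C^\infty(\overline\Omega)$ be an eigenfunction for $\sigma$, and let $z$ maximize $|\nabla u|^2$ on $\overline\Omega$. Since $u$ is not constant, $\nabla u(z)\ne0$.

On $\partial\Omega$ we have $\langle\nabla u,\nabla\tF\rangle=0$. Differentiating this identity along the tangent vector $\nabla u$ gives
\[
\tfrac12\big\langle\nabla|\nabla u|^2,\nabla\tF\big\rangle=-\langle H\nabla u,\nabla u\rangle\qquad\text{on }\partial\Omega .
\]
If $z$ were on the boundary, the outward derivative of $|\nabla u|^2$ at $z$ would thus be negative, which is impossible at a maximum. So $z\in\Omega$, and Bochner's formula at $z$ yields
\[
0\ge\tfrac12\tilde{\operatorname{L}}|\nabla u|^2
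=\frac{|\nabla^2u|^2+\Ric_h(\nabla u,\nabla u)}\beta+\langle H\nabla u,\nabla u\rangle-\sigma|\nabla u|^2
\ge\Big(\frac{\lambda_*}2-\frac{R_B}\beta-\sigma\Big)|\nabla u|^2 .
\]
As $R_B/\beta\le\lambda_*/4$, the claim follows.
\end{proof}

\subsection{One vector field for all saddle points}

\begin{proposition}
\label{prop:hardy}
For every $f\in C^1(B)$,
\[
\tilde\E(f)\ \ge\ \frac{\lambda_*}8\int_Bf^2\,d\tnu-\frac{\lambda_*}4\int_\Omega f^2\,d\tnu .
\]
\end{proposition}

\begin{proof}
Let $\tau:=\lambda_*/(16dA_2)$. Let $\phi\colon\mathbb R\to[\tau,\frac12]$ be equal to $\frac12$ on $(-\infty,-\lambda_*/2]$, equal to $\tau$ on $[0,\infty)$, and affine in between. It is $(1/\lambda_*)$-Lipschitz. Using the functional calculus in each tangent space, define
\[
S:=\phi(H),\qquad Y:=S\,\nabla\tF .
\]

\emph{Step 1: regularity.} Let $Q,Q'$ be symmetric matrices and let $Qe=\mu e$. Expanding $e$ in an orthonormal eigenbasis of $Q'$ shows that
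\begin{equation}
\label{eq:matrix}
\big|(\phi(Q')-\phi(Q))e\big|=\big|(\phi(Q')-\phi(\mu))e\big|\le\frac{|(Q'-\mu)e|}{\lambda_*}=\frac{|(Q'-Q)e|}{\lambda_*}.
\end{equation}
Squaring and summing over an orthonormal eigenbasis of $Q$, we recover the well-known fact that $Q\mapsto\phi(Q)$ is Lipschitz in the Hilbert--Schmidt norm. Hence $S$ and $Y$ are Lipschitz, and in particular differentiable almost everywhere.

\emph{Step 2: integration by parts.} The divergence theorem for the Lipschitz vector field $f^2e^{-\beta\tF}Y$ reads
\[
\int_B2f\langle\nabla f,Y\rangle\,d\tnu=\int_B\big(\beta\langle\nabla\tF,Y\rangle-\dv Y\big)f^2\,d\tnu .
\]
Since $2f\langle\nabla f,Y\rangle\le\frac1\beta|\nabla f|^2+\beta f^2|Y|^2$, we get
\[
\tilde\E(f)\ge\int_BVf^2\,d\tnu,\qquad\text{where}\quad V:=\beta\langle\nabla\tF-Y,Y\rangle-\dv Y .
\]
It remains to show that $V\ge\frac{\lambda_*}8-\frac{\lambda_*}4\one_\Omega$ almost everywhere.

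\emph{Step 3: the pointwise bound.} Fix a point $x$ where $S$ is differentiable, and an orthonormal basis of $T_xB$ with $He_i=\mu_ie_i$. Since $\nabla_{e_i}S$ is symmetric,
\[
\dv Y=\sum_{i=1}^d\mu_i\phi(\mu_i)+\sum_{i=1}^d\big\langle\nabla\tF,(\nabla_{e_i}S)e_i\big\rangle .
\]
Each term $\mu_i\phi(\mu_i)$ is at most $\tau A_2=\lambda_*/(16d)$, and if $x\in N$ one of them is at most $-\lambda_*/4$. For the second sum, apply \eqref{eq:matrix} with $e=e_i$, $Q=H(x)$ and $Q'=P_{te_i}^{-1}H(\exp_x te_i)P_{te_i}$. Parallel transport is an isometry, so $\phi(Q')=P_{te_i}^{-1}S(\exp_x te_i)P_{te_i}$. Dividing by $t$ and letting $t\downarrow0$ gives $|(\nabla_{e_i}S)e_i|\le A_3/\lambda_*$. Lastly, $\phi(1-\phi)\ge\tau/2$ implies $\langle\nabla\tF-Y,Y\rangle\ge\frac\tau2|\nabla\tF|^2$. Altogether,
\[
V\ \ge\ \frac{\lambda_*}4\one_N-\frac{\lambda_*}{16}-\frac{dA_3}{\lambda_*}|\nabla\tF|+\frac{\beta\tau}2|\nabla\tF|^2 .
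\]
Put $s:=d\,|\nabla\tF|/\eta$. We have $A_3\eta/\lambda_*\le\lambda_*/16$, and the first bound in \eqref{eq:beta} says exactly that $\beta\ge16d^3A_2/\eta^2$. Using $s\le1+s^2$, we obtain
\[
V\ \ge\ \frac{\lambda_*}4\one_N-\frac{\lambda_*}{16}-\frac{\lambda_*}{16}\,s+\frac{\lambda_*}2\,s^2
\ \ge\ \frac{\lambda_*}4\big(\one_N+s^2\big)-\frac{\lambda_*}8 .
\]
By Lemma \ref{lem:well}, $\one_N+s^2\ge1$ outside $\Omega$. So $V\ge\lambda_*/8$ outside $\Omega$, and $V\ge-\lambda_*/8$ on $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PI}}

Let $f\in C^1(B)$. Subtracting a constant, we may assume that $\int_\Omega f\,d\tnu=0$. By Proposition \ref{prop:hardy} and Lemma \ref{lem:local},
\[
\frac{\lambda_*}8\Var_{\tnu}(f)\le\frac{\lambda_*}8\int_Bf^2\,d\tnu\le\tilde\E(f)+\frac{\lambda_*}4\int_\Omega f^2\,d\tnu\le2\,\tilde\E(f).
\]
This is $\mathrm{PI}(\lambda_*/16)$. \qed

\section{Lifting the Poincar\'e inequality}
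\label{sec:lift}

As in \cite[Section 3]{CCILPP}, we split the variance into a part along the base and a part along the fibers. There the second part is bounded with the Zhong--Yang eigenvalue estimate, which needs non-negative Ricci curvature. Since the fibers are orbits, the elementary device of translating a path by the group is enough. It is familiar from analysis on Lie groups (see \cite{SC}) and needs no curvature assumption.

\begin{proposition}
\label{prop:lift}
Under Assumption \ref{as:sym}, if $\tnu$ satisfies $\mathrm{PI}(\tilde\kappa)$, then $\nu$ satisfies $\mathrm{PI}(\kappa)$ with
\[
\frac1\kappa=\frac1{\tilde\kappa}+\frac{\beta\diam(G)^2}2 .
\]
\end{proposition}

\begin{proof}
For a function $u$ on $M$, let $\overline u(x):=\int_Gu(kx)\,dk$, where $dk$ is the Haar probability measure. The function $\overline u$ is $G$-invariant, and $\int\overline u\,d\nu=\int u\,d\nu$ because $\nu$ is $G$-invariant. Hence, for $f\in C^1(M)$,
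\begin{equation}
\label{eq:split}
\Var_\nu(f)=\Var_\nu(\overline f)+\int_M\Big(\overline{f^2}-(\overline f)^2\Big)\,d\nu .
\end{equation}

Write $\overline f=\tilde f\circ\pi$. The fibers have equal volume, so $\pi_*\nu=\tnu$ by the coarea formula. Moreover $|\nabla\tilde f|^2\circ\pi=|\nabla\overline f|^2\le\overline{|\nabla f|^2}$, by Jensen's inequality and because $G$ acts by isometries. Therefore
\[
\Var_\nu(\overline f)=\Var_{\tnu}(\tilde f)\le\tilde\E(\tilde f)/\tilde\kappa\le\E(f)/\tilde\kappa .
\]

For the second term, fix $x\in M$ and $k'\in G$. Join $x$ to $k'x$ by a path $\gamma\colon[0,1]\to Gx$ of speed at most $\diam(G)$. The Cauchy--Schwarz inequality along the translated paths $k\gamma$ gives
\[
\int_G\big(f(kx)-f(kk'x)\big)^2dk\le\diam(G)^2\int_0^1\overline{|\nabla f|^2}(\gamma(t))\,dt=\diam(G)^2\,\overline{|\nabla f|^2}(x).
\]
The average of the left-hand side over $k'$ is $2\big(\overline{f^2}-(\overline f)^2\big)(x)$. So the last term of \eqref{eq:split} is at most $\frac12\beta\diam(G)^2\,\E(f)$.
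\end{proof}

\section{From Poincar\'e to log-Sobolev}
\label{sec:LSI}

This step is standard, and is carried out in the same way in \cite{LE,CCILPP}. We repeat it to keep track of the constants. It applies to a Gibbs measure on any compact connected manifold, so to both $\nu$ and $\tnu$.

\begin{definition}
Let $\Ent_\nu(u):=\int u\log u\,d\nu-\int u\,d\nu\,\log\int u\,d\nu$. The measure $\nu$ satisfies $\mathrm{LSI}(\alpha)$ if $\Ent_\nu(f^2)\le\frac2\alpha\,\E(f)$ for every $C^1$ function $f$.
\end{definition}

In terms of the density $u=f^2$, this reads $\Ent_\nu(u)\le\frac1{2\alpha\beta}\int|\nabla u|^2/u\,d\nu$, which is the normalization of \cite{CCILPP}. We use two classical inequalities.

\begin{itemize}
\item \emph{The HWI inequality} (\cite{OV}, \cite[Corollary 20.13]{Vil}). If $\beta\nabla^2F+\Ric_g\ge-Kg$ and $f\in C^1(M)$ has $\int f^2d\nu=1$, then
\[
\Ent_\nu(f^2)\le2W\Big(\int|\nabla f|^2d\nu\Big)^{1/2}+\frac K2W^2,
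\]
where $W$ is the quadratic Wasserstein distance between $f^2\nu$ and $\nu$.
\item \emph{Rothaus' lemma} (\cite{Rot}, \cite[Lemma 5.1.4]{BGL}). For every bounded $f$,
\[
\Ent_\nu(f^2)\le\Ent_\nu\Big(\big(f-\textstyle\int f\,d\nu\big)^2\Big)+2\Var_\nu(f).
\]
\end{itemize}

\begin{proposition}
\label{prop:LSI}
Let $\beta\ge24$. Suppose that $\nabla^2F+\frac1\beta\Ric_g\ge-\kappa_1g$ with $\kappa_1\ge1$, and that $\nu$ satisfies $\mathrm{PI}(\kappa)$ with $\kappa\le1$. Then $\nu$ satisfies $\mathrm{LSI}(\alpha)$ with
\[
\frac1\alpha=\frac{\beta\kappa_1\diam^*(M)^2}{2\kappa}.
\]
\end{proposition}

\begin{proof}
Let $T:=\beta\kappa_1\diam^*(M)^2\ge24$. Apply the HWI inequality with $K=\beta\kappa_1$ and $W\le\diam(M)$. If $\int f^2d\nu=1$, it gives
\[
\Ent_\nu(f^2)\le2\sqrt{T\,\E(f)}+\tfrac12T\le4\,\E(f)+\tfrac34T .
\]
By homogeneity, $\Ent_\nu(f^2)\le4\,\E(f)+\frac34T\int f^2d\nu$ for all $f$. We apply this to $f-\int f\,d\nu$, and then use Rothaus' lemma and the Poincar\'e inequality:
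\[
\Ent_\nu(f^2)\le4\,\E(f)+\big(\tfrac34T+2\big)\Var_\nu(f)\le\frac{\frac34T+6}{\kappa}\,\E(f)\le\frac T\kappa\,\E(f).\qedhere
\]
\end{proof}

\section{Rapid mixing}
\label{sec:main}

\begin{theorem}[Theorem \ref{thm:informal}, formal version]
\label{thm:main}
Suppose that Assumptions \ref{as:sym}--\ref{as:grad} and condition \eqref{eq:beta} hold. Then $\nu$ satisfies $\mathrm{LSI}(\alpha_M)$ and $\tnu$ satisfies $\mathrm{LSI}(\alpha_B)$, where
\begin{align*}
\frac1{\alpha_M}&=\beta\,(A_2+R_M)\diam^*(M)^2\Big(\frac8{\lambda_*}+\frac{\beta\diam(G)^2}4\Big),\\
\frac1{\alpha_B}&=\frac{8\beta\,(A_2+R_B)\diam^*(B)^2}{\lambda_*}.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:PI} and Proposition \ref{prop:lift}, the measures $\tnu$ and $\nu$ satisfy Poincar\'e inequalities with inverse constants $16/\lambda_*$ and $16/\lambda_*+\beta\diam(G)^2/2$. Since $\beta\ge2^{12}$, Proposition \ref{prop:LSI} applies on $B$ with $\kappa_1=A_2+R_B$, and on $M$ with $\kappa_1=A_2+R_M$.
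\end{proof}

\begin{corollary}
\label{cor:mix}
In the setting of Theorem \ref{thm:main}, let $\rho_t$ and $\tilde\rho_t$ be the laws at time $t\ge0$ of the Langevin diffusions on $M$ and $B$, started from the uniform distributions. Then
\[
\|\rho_t-\nu\|_{\mathrm{TV}}^2\le\frac\beta2\,e^{-2\alpha_Mt}\max_MF,
\qquad
\|\tilde\rho_t-\tnu\|_{\mathrm{TV}}^2\le\frac\beta2\,e^{-2\alpha_Bt}\max_MF .
\]
\end{corollary}

\begin{proof}
Let $u_t:=d\rho_t/d\nu$. Since $F\ge0$, we have $Z\le\Vol(M)$, so $u_0\le e^{\beta\max F}$ and $\Ent_\nu(u_0)\le\beta\max F$. The log-Sobolev inequality implies $\Ent_\nu(u_t)\le e^{-2\alpha_Mt}\Ent_\nu(u_0)$ \cite[Theorem 5.2.1]{BGL}, and Pinsker's inequality states that $\|\rho_t-\nu\|_{\mathrm{TV}}^2\le\frac12\Ent_\nu(u_t)$. The argument on $B$ is identical.
\end{proof}

\begin{remark}[Comparison with the original statement]
\label{rem:compare}
\upshape
Theorem \ref{thm:main} and Corollary \ref{cor:mix} imply Theorem 5.1 and Corollary 5.2 of \cite{CCILPP}, as we now check.

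\emph{Hypotheses.} There the fibers are assumed to be totally geodesic. They are then isometric to each other \cite{Her}, so they have equal volume. The rest of Assumptions \ref{as:sym}--\ref{as:grad} is assumed there explicitly. We have not used that $B$ is a symmetric space, that its Riemann tensor is bounded by a given $\mathbf K\ge1$, that the critical points are isolated, or that the fibers have non-negative Ricci curvature.

\emph{Temperature.} Besides conditions involving the injectivity radius, the convexity radius and the spacing of the critical points, \cite{CCILPP} requires $\beta\ge4R_B/\lambda_*$ and
\[
\beta\ge\frac{192^2\,d^5A_2^2A_3^2\,\mathbf K^2a^6}{\lambda_*^2},
\qquad\text{where}\quad
a^2\ge\max\Big\{\frac{24A_2d}{C_{\tF}^2},\frac{288}{\lambda_*}\Big\}.
\]
As $a^6\ge C_{\tF}^{-2}\lambda_*^{-2}$ and $192^2>2^{12}$, these conditions imply \eqref{eq:beta}.

\emph{Constants.} On $B$, the constant of \cite{CCILPP} has $480$ where ours has $8$. On $M$, it has
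\[
m:=4\max\Big\{\frac{120}{\lambda_*},\frac{\beta\diam(G)^2}{\pi^2}\Big\}
\]
in place of our last factor, and $\frac8{\lambda_*}+\frac14\beta\diam(G)^2\le\big(\frac1{60}+\frac{\pi^2}{16}\big)m<m$.
\end{remark}

\section{Concentration of the Gibbs distribution}
\label{sec:conc}

This section is independent of the previous ones. As in \cite{LE,CCILPP}, we bound the partition function from below by integrating over a small ball around a minimizer. It is enough to bound the integrand there by a constant.

The geometric input, also used in \cite{CCILPP}, is Croke's inequality \cite[Proposition 14]{Cro}. Let $M$ be compact of dimension $n\ge2$, with injectivity radius $i(M)$, and let $\omega_k$ be the volume of the unit $k$-sphere. Then every ball of radius $\varrho\le i(M)/2$ has volume at least $2^{n-1}\omega_{n-1}^n\,\omega_n^{1-n}\,n^{-n}\varrho^n$.

\begin{theorem}
\label{thm:conc}
Let $M$ be compact of dimension $n\ge2$, and let $F\in C^2(M)$ have an $A_2$-Lipschitz gradient. Let $0<\varepsilon\le i(M)^2A_2/4$ and $\delta\in(0,1)$. If $\beta>0$ satisfies
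\[
\beta\ge\frac2\varepsilon\Big(\log\frac{\Vol(M)}\delta+\frac n2\log\frac{n^3A_2}\varepsilon\Big),
\]
then $\nu(F-\min F\ge\varepsilon)\le\delta$.
\end{theorem}

\begin{proof}
We may assume that $\min F=0$. Let $\varrho:=\sqrt{\varepsilon/A_2}\le i(M)/2$. On the ball of radius $\varrho$ about a minimizer, $F\le A_2\varrho^2/2=\varepsilon/2$. We have $\omega_n=\omega_{n-1}\int_0^\pi\sin^{n-1}\theta\,d\theta\le2\omega_{n-1}$. Also $\omega_{n-1}\ge n^{-n/2}$, because the Euclidean unit ball has volume $\omega_{n-1}/n$ and contains a cube of side $n^{-1/2}$. By Croke's inequality, our ball therefore has volume at least $(\varrho^2/n^3)^{n/2}$. Hence
\[
\nu(F\ge\varepsilon)\le\frac{e^{-\beta\varepsilon}\Vol(M)}{Z}\le e^{-\beta\varepsilon/2}\Vol(M)\Big(\frac{n^3A_2}\varepsilon\Big)^{n/2}\le\delta .\qedhere
\]
\end{proof}

Theorem 6.1 of \cite{CCILPP} assumes $A_2\ge1$, $\varepsilon\le\min\{i(M)^2A_2/8,1\}$ and
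\[
\beta\ge\frac2\varepsilon\Big(\frac12+n\log\frac{\sqrt{2\pi}\,n^3A_2\max\{\Vol(M),1\}}{\delta\varepsilon}\Big).
\]
These conditions imply ours, so that result follows as well.

\begin{thebibliography}{99}

\bibitem{BBCG}
D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin.
A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case.
\emph{Electron. Commun. Probab.} 13 (2008), 60--66.

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Springer, 2014.

\bibitem{CCILPP}
\'A.~Capel, M.~Castrill\'on L\'opez, S.~Iblisdir, A.~Lucia, P.~P\'aez Velasco and D.~P\'erez Garc\'ia.
Rapid mixing for Gibbs measures in Riemannian manifolds.
arXiv:2606.13453 (2026).

\bibitem{Cro}
C.~B.~Croke.
Some isoperimetric inequalities and eigenvalue estimates.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 419--435.

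\bibitem{DD}
L.~D'Ambrosio and S.~Dipierro.
Hardy inequalities on Riemannian manifolds and applications.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 449--475.

\bibitem{Her}
R.~Hermann.
A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle.
\emph{Proc. Amer. Math. Soc.} 11 (1960), 236--242.

\bibitem{KM}
A.~V.~Kolesnikov and E.~Milman.
Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary.
\emph{J. Geom. Anal.} 27 (2017), 1680--1702.

\bibitem{LE}
M.~B.~Li and M.~A.~Erdogdu.
Riemannian Langevin algorithm for solving semidefinite programs.
\emph{Bernoulli} 29 (2023), 3093--3113. arXiv:2010.11176.

\bibitem{LY}
P.~Li and S.-T.~Yau.
Estimates of eigenvalues of a compact Riemannian manifold.
\emph{Proc. Sympos. Pure Math.} 36 (1980), 205--239.

\bibitem{LS}
I.~Lytras and S.~Sabanis.
Taming under isoperimetry.
arXiv:2311.09003 (2023).

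\bibitem{MS}
G.~Menz and A.~Schlichting.
Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape.
\emph{Ann. Probab.} 42 (2014), 1809--1884.

\bibitem{Mit}
E.~Mitidieri.
A simple approach to Hardy inequalities.
\emph{Math. Notes} 67 (2000), 479--486.

\bibitem{OV}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality.
\emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Rot}
O.~S.~Rothaus.
Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.} 64 (1985), 296--313.

\bibitem{SC}
L.~Saloff-Coste.
\emph{Aspects of Sobolev-Type Inequalities}.
Cambridge University Press, 2002.

\bibitem{Son}
S.~Son.
Rapid convergence of tempering chains to multimodal Gibbs measures.
arXiv:2604.04823 (2026).

\bibitem{Vil}
C.~Villani.
\emph{Optimal Transport: Old and New}.
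Springer, 2009.

\end{thebibliography}

\end{document}
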